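\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{question}{Question}[section]
\newtheorem{thm}[question]{Theorem}
\newtheorem{lem}[question]{Lemma}
\newtheorem{cor}[question]{Corollary}
\newtheorem{prop}[question]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{rem}[question]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\widehat{\Z}_p}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title{Embedded homology classes of small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{embedding, immersion, Thom space, Euler class, torus}

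\begin{abstract}
We determine which homology classes are represented by submanifolds, in each codimension, for several families of manifolds of large dimension. They include products of real Grassmannians (mod $2$), quaternionic projective spaces, and manifolds whose fundamental group is a finite $p$-group and whose universal cover is highly connected. In each case the embedded classes are Euler classes of vector bundles. For products of complex projective spaces, the classes which stay embedded in all dimensions are the complete intersections. We also show that, in each even codimension at least $4$, almost no homology class of a high-dimensional torus is embedded. All these classes are immersed, but there is no bound on the multiplicity of the self-intersections required.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Thom's problem of deciding which homology classes of a manifold are carried by submanifolds. Coefficients are integral unless shown. The letter $N$ denotes a closed connected smooth manifold, which is oriented whenever integral classes are discussed. We call a class $x\in H^k(N)$ \emph{embedded}, or \emph{immersed}, if it is Poincar\'e dual to $f_*[M]$ for a smooth embedding, or immersion, $f\colon M\to N$ of a closed oriented manifold. We allow $M$ to be disconnected. We call $x$ \emph{topologically embedded} if the same holds for an injective continuous map of a closed oriented topological manifold, with no assumption of local flatness. For classes mod $2$ the orientations are dropped.

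Crowley and Grant \cite{CG}, answering a question of Liu, showed that an immersed class need not be embedded. Their examples live on the group $Sp_2$ and on certain $S^{11}$-bundles over $S^{13}$, and they leave open how typical this behaviour is. There is one general source of embedded classes: the Euler class of an oriented vector bundle is dual to the zero set of a transverse section. This suggests the following.

\begin{question}
Which classes are embedded when the codimension is small compared with the dimension? Are there any besides Euler classes?
\end{question}

Theorems \ref{A}--\ref{D} answer this question for four families of manifolds. Theorems \ref{E} and \ref{F} treat tori and Cartesian powers. Together they show that in some of the most familiar manifolds every class is immersed, while the embedded classes are exceptional.

\begin{thmA}\label{A}
Let $N=\prod_{j=1}^s\Gr_{r_j}(\R^{r_j+n_j})$, with tautological bundles $\gamma_1,\dots,\gamma_s$, and suppose that $n_j\ge 4k>0$ for all $j$. For a non-zero class $x\in H^k(N;\F_2)$ the following are equivalent:
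\begin{enumerate}
\item $x$ is embedded;
\item $x$ is topologically embedded;
\item $x=w_k(E)$, where $E$ has rank $k$ and is a direct sum of bundles of the form $\Lambda^{a_1}\gamma_1\otimes\dots\otimes\Lambda^{a_s}\gamma_s$.
\end{enumerate}
\end{thmA}

In particular, a submanifold of codimension at most $n/4$ in $(\R P^n)^s$ is homologous mod $2$ to a complete intersection of hypersurfaces. The range is optimal up to the factor $4$, because every class in $H^k(\R P^k\times\R P^k;\F_2)$ is embedded \cite{Thom}. There is an integral counterpart.

\begin{thmA}\label{B}
Let $x\in\Z[t_1,\dots,t_r]$ be homogeneous of degree $m\geq1$, regarded as a class in $H^{2m}((\C P^n)^r)$ for each $n\geq m$. If $x$ is topologically embedded in $(\C P^n)^r$, then it is a product of linear forms modulo every prime $p\le n/2m$. Moreover, $x$ is embedded for all $n$ if and only if it is a product of linear forms over $\Z$.
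\end{thmA}

Every class in a product of projective spaces is immersed, since it is represented by a union of products of linear subspaces. So $t_1^2+t_1t_2+t_2^2$ is immersed but not embedded in $\C P^8\times \C P^8$. The second assertion of Theorem \ref{B} has to involve varying $n$, since in a fixed manifold every class has an embedded positive multiple \cite{Thom}.

Over the quaternions the answer is a congruence. Let $y\in H^4(\HH P^n)$ be dual to a hyperplane.

\begin{thmA}\label{C}
For each $m\geq1$ there is an $n_0$ with the following property. If $n\ge n_0$, then $dy^m\in H^{4m}(\HH P^n)$ is embedded if and only if $d\equiv 0$ or $\pm1\pmod 8$.
\end{thmA}

Thus for large $n$ the union of two quaternionic hyperplanes is not homologous to a submanifold, while the union of seven is. The proof passes through the homotopy classification of maps from the classifying space of a finite $p$-group to the Thom space $MSO_k$, which also gives the next result.

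\begin{thmA}\label{D}
For each finite $p$-group $P$ and each $k\ge3$ there is an $n_0$ with the following property. If $\pi_1(N)=P$ and $\pi_i(N)=0$ for $1<i<n_0$, then a class in $H^k(N)$ is embedded if and only if it is the Euler class of the flat bundle given by a representation $P\to SO_k$.
\end{thmA}

We turn to the torus $T^n$. Here every class is represented by a union of subtori, and all stable cohomology operations of positive degree vanish. Let $\sigma_r\in H^k((T^k)^r)$ be the sum of the pullbacks of the orientation class from the $r$ factors.

\begin{thmA}\label{E}
Let $k\ge4$ be even.
\begin{enumerate}
\item[(a)] The class $\sigma_8\in H^k(T^{8k})$ is not topologically embedded.
\item[(b)] For each prime $p>k$ there is a constant $C=C(k,p)$, independent of $n$, such that every topologically embedded class in $H^k(T^n)$ is congruent mod $p$ to a sum of at most $C$ products $ab$ of classes of positive degree.
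\end{enumerate}
Consequently, the proportion of elements of $H^k(T^n;\F_p)$ which are reductions of topologically embedded classes tends to $0$ as $n\to\infty$.
\end{thmA}

The same obstruction appears in the powers of an arbitrary manifold, and it forces self-intersections of every order.

\begin{thmA}\label{F}
Let $x\in H^k(N)$ have infinite order, where $k\ge4$ is even, and put $x_q=\sum_{i=1}^q\mathrm{pr}_i^*x\in H^k(N^q)$. Fix $s\ge1$. For all large $q$ the class $x_q$ is not topologically embedded, and every immersion representing it has a point with more than $s$ preimages.
\end{thmA}

\begin{cor}
Every closed oriented manifold of positive dimension has a Cartesian power containing a class which is immersed but not embedded.
\end{cor}

\begin{proof}
Apply Theorem \ref{F} to the class $x$ dual to a point of $N^4$. The class $x_q$ is a sum of embedded classes, so it is immersed.
\end{proof}

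\begin{rem}
The constants $n_0$ in Theorems \ref{C} and \ref{D} come from a compactness argument, and we have no estimates for them. The parity assumption in Theorem \ref{F} is needed: if $k$ is odd, then twice any class in $H^k(T^n)$ is embedded (Proposition \ref{odd}). We do not know whether every class in $H^k(T^n)$ is embedded when $k$ is odd and different from $1$, $3$ and $7$.
\end{rem}

\subsection{Background}
Thom \cite{Thom} proved that $x\in H^k(N)$ is embedded exactly when it is pulled back from the Thom class by a map $N\to MSO_k$. It follows that all classes of codimension $1$ or $2$ are embedded. For $k\geq3$ the usual approach is to climb the Postnikov tower of $MSO_k$, which gives complete answers when the dimension of the \emph{homology class} is small. Thom's assertion that classes of dimension at most $6$ are embedded was recently given a full proof by Crowley, Grant and Upmeier \cite{CGU}. Bohr, Hanke and Kotschick \cite{BHK} showed that it fails for the generators of $H_7(Sp_2)$, and these are the first of the classes shown to be immersed in \cite{CG}. Grant, Jung and Schutte \cite{GJS} have extended the theory to twisted coefficients. Grant and Sz\H{u}cs \cite{GSz} proved that no finite list of multi-singularities suffices to represent all mod $2$ classes of a given codimension $k>1$. Their examples are thickenings of skeleta of Eilenberg--MacLane spaces, whereas Theorem \ref{F} applies to unions of subtori.

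We work in the opposite range, where $k$ is fixed and the dimension is large, and we do not compute any Postnikov invariants. Theorems \ref{A}--\ref{E} can be read as homological analogues of Hartshorne's conjecture that smooth projective varieties of small codimension are complete intersections \cite{Har}. The closest earlier results also belong to algebraic geometry. Hartshorne, Rees and Thomas \cite{HRT} found non-smoothable cycles on complex Grassmannians by topological methods. Debarre \cite{Deb} and Benoist and Debarre \cite{BD} found them on Jacobians, and the idea of exploiting the integrality of the Chern character on a torus is taken from their work. They also use a Barth--Lefschetz theorem, which is not available for arbitrary submanifolds.

Our substitute is a form of the self-intersection formula (Lemma \ref{key}). For Theorems \ref{A} and \ref{B} we combine it with Serre's description of Steenrod-invariant ideals \cite{Serre}. For Theorems \ref{E} and \ref{F} we combine it with Adams operations, in the spirit of Adams and Atiyah \cite{AA}. Theorems \ref{C} and \ref{D} rest on consequences of the Sullivan conjecture and Lannes' theory \cite{Lannes}, due to Dwyer and Zabrodsky \cite{DZ} and to Broto, Levi and Oliver \cite{BLO}.

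\subsection*{Outline}
Theorems \ref{A} and \ref{B} are proved in Section \ref{S:AB}, Theorems \ref{C} and \ref{D} in Section \ref{S:CD}, and Theorem \ref{E} in Section \ref{S:E}. Section \ref{S:F} studies the multiple points of representing immersions and completes the proof of Theorem \ref{F}.

\section{Proof of Theorems A and B}\label{S:AB}

We start with the lemma on which Sections \ref{S:AB}, \ref{S:E} and \ref{S:F} depend.

\begin{lem}\label{key}
Let $h$ be a commutative multiplicative cohomology theory and $X$ a manifold. Let $M\subset X$ be a closed subset which is a topological manifold with $h$-oriented stable normal bundle. Put
\[
I=\ker\big(h^*(X)\to h^*(X\setminus M)\big),
\]
and let $u\in I$ be the image of the Thom class. Then for all homogeneous $a,b\in I$ there is a homogeneous $c\in I$ with $ab=uc$.
\end{lem}

\begin{proof}
A retraction of a neighbourhood of $M$ onto $M$ makes $h^*(X,X\setminus M)$ into an algebra over $h^*(M)$. As a module it is free on the Thom class $U$. For a smooth submanifold this is the Thom isomorphism. In general $M\times0$ has a normal microbundle in $X\times\R^q$ for large $q$ \cite[\S5]{Milnor}, and we apply the Thom isomorphism there and desuspend $q$ times. Now $(\alpha U)(\beta U)=\pm U\cdot(\alpha\beta U)$ for $\alpha,\beta\in h^*(M)$, and the map $h^*(X,X\setminus M)\to h^*(X)$ is multiplicative with image $I$.
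\end{proof}

The lemma is useful because $I$ is the kernel of a restriction map, and so is preserved by cohomology operations.

Let $\mathbb K$ be $\R$ or $\C$. In the real case put $p=2$, and in the complex case let $p$ be any prime. Consider
\[
N=\prod_j\Gr_{r_j}(\mathbb K^{r_j+n_j}),\qquad n=\min_j n_j,\qquad r=\sum_j r_j.
\]
Let $R=\F_p[t_1,\dots,t_r]$, where the $t_i$ are the Stiefel--Whitney or Chern roots of the tautological bundles. We use the word \emph{weight} for polynomial degree. The group $W=\prod_j\Sigma_{r_j}$ permutes the variables, and $H^*(N;\F_p)$ is the quotient of $R^W$ by an ideal generated in weights greater than $n$. Hence any identity of weight at most $n$ in $H^*(N;\F_p)$ is an identity of polynomials.

The Steenrod operations $P^i$ raise weight by $i(p-1)$, and $P_\lambda=\sum_i\lambda^iP^i$ is the ring homomorphism $R\to R[\lambda]$ sending $t_j$ to $t_j+\lambda t_j^p$. When $p=2$, we mean by $P^i$ the operation $Sq^i$ in the real case and $Sq^{2i}$ in the complex case. The following is a special case of a result of Serre \cite{Serre}.

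\begin{lem}\label{serre}
An irreducible homogeneous polynomial $\pi\in R$ which divides $P^i\pi$ for all $i$ is linear.
\end{lem}

\begin{proof}
By the Cartan formula the ideal $(\pi)$ is preserved by all $P^i$. It is therefore preserved by the Milnor primitives, which act as the derivations $D_j=\sum_i t_i^{p^j}\partial/\partial t_i$ for $j\ge1$. It is preserved by $D_0$ by Euler's formula. The Moore determinant $\det(t_i^{p^j})_{1\leq i\leq r,\,0\le j<r}$ is a product of linear forms over $\F_p$. If $\pi$ is not linear, then it is prime to this determinant, and Cramer's rule shows that it divides each $\partial\pi/\partial t_i$. These derivatives must then vanish, so $\pi$ is a $p$-th power. This contradicts irreducibility.
\end{proof}

\begin{prop}\label{split}
Let $x\in H^*(N;\F_p)$ be a non-zero class of weight $m\geq1$ which is dual to a closed $\F_p$-oriented topological manifold $M\subset N$. If $n\ge2mp$, then $x$ is a product of linear forms in $R$.
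\end{prop}

\begin{proof}
Suppose that $x$ has an irreducible factor $\pi$ of weight $d>1$. Write its multiplicity as $\mu=p^a\nu$ with $p\nmid\nu$, so that $x=\pi^\mu g$ with $\pi\nmid g$. Let $v$ be the $\pi$-adic valuation on the fraction field of $R$. By Lemma \ref{serre} there is a least $i_0\geq1$ with $\pi\nmid P^{i_0}\pi$, and $i_0\le d$. Put $i=p^ai_0$.

In the polynomial $(P_\lambda\pi/\pi)^{p^a}$ the constant term is $1$, the coefficients of $\lambda^j$ for $j<i$ have non-negative valuation, and the coefficient $c$ of $\lambda^i$ has $v(c)=-p^a$. The polynomial $P_\lambda g/g$ has constant term $1$, and all its coefficients have non-negative valuation. Since
\[
\frac{P_\lambda x}{x}=\Big(\frac{P_\lambda\pi}{\pi}\Big)^{p^a\nu}\,\frac{P_\lambda g}{g},
\]
the coefficient of $\lambda^i$ on the left differs from $\nu c$ by an element of non-negative valuation. So $z_1=P^ix$ satisfies $v(z_1/x)=-p^a$.

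Apply Lemma \ref{key} in mod $p$ cohomology, where $u=x$. The class $z_1$ lies in $I$, so we can choose $z_2,\dots,z_{\nu+1}\in I$ successively with
\[
z_1z_j=xz_{j+1}\qquad(1\le j\le\nu).
\]
The $j$-th equation has weight
\[
2m+(j+1)i(p-1)\le 2m+2\mu d(p-1)\le 2mp\le n,
\]
so all the equations hold in $R$. Therefore $z_{\nu+1}=x(z_1/x)^{\nu+1}$ is a polynomial. But its valuation is $\mu-(\nu+1)p^a=-p^a<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The zero set of a transverse section of $E$ shows that (3) implies (1), and (1) implies (2) trivially. Assume (2). By Proposition \ref{split}, $x$ is a product of linear forms over $\F_2$. As $x$ is $W$-invariant, unique factorisation shows that the multiset of factors is a union of $W$-orbits. An orbit consists of all sums of $a_1$ distinct roots of $\gamma_1$, $a_2$ distinct roots of $\gamma_2$, and so on. These sums are the roots of $\Lambda^{a_1}\gamma_1\otimes\dots\otimes\Lambda^{a_s}\gamma_s$, so their product is the top Stiefel--Whitney class of this bundle.
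\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first assertion is Proposition \ref{split} with all $r_j=1$, the case $x\equiv0 \pmod p$ being trivial. A product of integral linear forms is the Euler class of a sum of complex line bundles, and so is embedded for all $n$.

Conversely, suppose that $x\neq0$ is embedded for all $n$. Let $g\in\Z[t_1,\dots,t_r]$ be an irreducible factor of $x$ of degree $d\geq1$. For all but finitely many $p$, the reduction of $g$ is a product of linear forms. After a change of variables in $GL_r(\Z)$ we may assume that $t_1^d$ occurs in $g$. Hilbert's irreducibility theorem provides integers $a_2,\dots,a_r$ such that $g(T,a_2,\dots,a_r)$ is irreducible of degree $d$ over $\Q$. This polynomial splits into linear factors modulo almost every prime, so $d=1$ by the Chebotarev density theorem.
\end{proof}

\section{Proof of Theorems C and D}\label{S:CD}

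Fix $k\ge3$ and put $Y=MSO_k$. This space is $2$-connected, and it is the homotopy pushout of $*\leftarrow BSO_{k-1}\to BSO_k$. Let $P$ be a finite $p$-group, and let $\Rep_k(P)$ be the set of conjugacy classes of homomorphisms $P\to SO_k$. Each $\rho\in\Rep_k(P)$ determines a map
\[
f_\rho\colon BP\to BSO_k\to Y,
\]
which pulls the Thom class back to the Euler class $e(\rho)$.

We use two known results on mapping spaces. Here $(-)^\wedge_p$ denotes Bousfield--Kan completion.
\begin{enumerate}
\item[(I)] Let $Q$ be a finite $p$-group and $G$ a compact connected Lie group. The components of $\Map(BQ,BG^\wedge_p)$ correspond, by $\rho\mapsto B\rho$, to the conjugacy classes of homomorphisms $Q\to G$. The component of $B\rho$ is equivalent to $BC_G(\rho)^\wedge_p$, where $C_G(\rho)$ is the centraliser. See \cite{DZ} and \cite[\S3]{JMO}.
\item[(II)] Let $Z$ be the homotopy pushout of $Z_1\leftarrow Z_0\to Z_2$. Suppose that for every subgroup $Q\le P$ the spaces $\Map(BQ,Z_i)$ are $p$-complete, with finite mod $p$ cohomology in each degree. Then the natural map from the $p$-completed homotopy pushout of the spaces $\Map(BP,Z_i)$ to $\Map(BP,Z^\wedge_p)$ is an equivalence. This is the case of a pushout diagram in \cite[Proposition 4.2]{BLO}.
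\end{enumerate}

\begin{prop}\label{BP}
Every map $BP\to Y$ is homotopic to some $f_\rho$. The map $f_\rho$ is null-homotopic if and only if $\rho$ fixes a non-zero vector. Representations without non-zero fixed vectors give homotopic maps if and only if they are conjugate.
\end{prop}

\begin{proof}
The fibre of $Y\to Y^\wedge_p$ is simply connected, and its homotopy groups are uniquely $p$-divisible. The reduced cohomology of $BP$ with such coefficients is zero, so $[BP,Y]=[BP,Y^\wedge_p]$.

By (I), the hypothesis of (II) holds for the diagram $*\leftarrow(BSO_{k-1})^\wedge_p\to(BSO_k)^\wedge_p$. The homotopy pushout of this diagram receives a mod $p$ homology equivalence from $Y$, so its completion is $Y^\wedge_p$. Completion does not change the set of path components. Therefore $[BP,Y]$ is the pushout of the sets
\[
*\leftarrow\Rep_{k-1}(P)\to\Rep_k(P).
\]
The image of the right-hand map consists of the representations which fix a non-zero vector.
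\end{proof}

To pass from $BP$ to manifolds we use the Postnikov sections $Y[\ell]$ of $Y$. Note that $Y[k]=K(\Z,k)$.

\begin{lem}\label{finite}
For each $\ell$ there is an $\ell'\ge\ell$ such that every element in the image of $[BP,Y[\ell']]\to[BP,Y[\ell]]$ is represented by some $f_\rho$. For large $\ell$ the map $[BP,Y]\to[BP,Y[\ell]]$ is injective.
\end{lem}

\begin{proof}
The groups $H^i(BP;\pi_jY)$ are finite for $i>0$. Hence the space of pointed maps $BP\to Y[\ell]$ has finitely many components, each with finite fundamental group. The $\lim^1$ terms in the Milnor sequence therefore vanish, and $[BP,Y]=\lim_\ell[BP,Y[\ell]]$. In an inverse sequence of finite sets, the images of the later terms in a given term stabilise at the image of the limit. With Proposition \ref{BP} this proves the first claim. The second follows because $[BP,Y]$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
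Euler classes are embedded. For the converse take $\ell=k$ in Lemma \ref{finite} and put $n_0=\ell'+1$. An embedded class $x$ comes from a map $N\to Y$. The classifying map $N\to BP$ is $n_0$-connected, so the composite $N\to Y[\ell']$ extends over $BP$. By the choice of $\ell'$, the resulting class in $H^k(BP)$ is $e(\rho)$ for some $\rho$, and it restricts to $x$.
\end{proof}

We prove the two implications of Theorem \ref{C} separately. We also write $y$ for the generator of $H^4(BSp_1)$.

\begin{prop}
For each $m\geq 1$ there is an $n_0$ such that, if $n\ge n_0$ and $dy^m\in H^{4m}(\HH P^n)$ is embedded, then $d\equiv0$ or $\pm1\pmod 8$.
\end{prop}

\begin{proof}
Put $k=4m$ and $\zeta=e^{\pi\qi/4}$. Let $P=\langle\zeta,\qj\rangle\subset Sp_1$ be the quaternion group of order $16$. Choose $\ell\ge k$ so that $[B\Z/4,Y]\to[B\Z/4,Y[\ell]]$ is injective. Take $\ell'$ as in Lemma \ref{finite} for the group $P$, and take $n_0$ with $4n_0\ge\ell'$.

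Suppose that $n\geq n_0$ and that $dy^m$ is embedded. The inclusion $\HH P^n\to BSp_1$ is $(4n+3)$-connected, so the composite $\HH P^n\to Y\to Y[\ell']$ extends to $BSp_1$. Let $g\colon BSp_1\to Y[\ell]$ be the projection of this extension. Its restriction to $BP$ is represented by $f_\rho$ for some $\rho\colon P\to SO_k$, and $e(\rho)$ is the restriction of $dy^m$.

The elements $\qi=\zeta^2$ and $\qj$ are conjugate in $Sp_1$. So the restriction of $g$ to $B\langle\qi\rangle$ is null-homotopic if and only if its restriction to $B\langle\qj\rangle$ is. By Proposition \ref{BP} and the choice of $\ell$,
\begin{equation}\label{fusion}
\rho(\qi)\text{ fixes a non-zero vector}\iff\rho(\qj)\text{ fixes a non-zero vector}.
\end{equation}

Decompose $\R^k$ into $2m$ planes on which $\zeta$ rotates through the angles $\pi a_i/4$, with $a_i\in\Z/8$. Comparing classes in $H^k(B\langle\zeta\rangle)\cong\Z/8$ gives
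\[
d\equiv\pm a_1\cdots a_{2m}\pmod 8.
\]
Write $\R^k=V_+\oplus V_-$, where the central element $\zeta^4=\qj^2$ acts on $V_\pm$ as $\pm1$. The planes with $a_i$ even span $V_+$, and those with $a_i$ odd span $V_-$. The irreducible real representations of $P$ on which $\zeta^4$ acts as $-1$ have dimension $4$ and rotation numbers $(a,\pm a)$ with $a$ odd. So the product of the odd $a_i$ is $\pm1$ mod $8$, and $\dim V_+$ is divisible by $4$. If $V_+=0$, then $d\equiv\pm1\pmod 8$.

Suppose that $V_+\ne0$ and $8\nmid d$. Then exactly two of the $a_i$ are even, and both are $2$ mod $4$. So $\qi$ acts on $V_+$ as $-1$. Its square acts on $V_-$ as $-1$, and hence $\qi$ fixes no non-zero vector. On the other hand, $\qj$ acts on $V_+$ as an involution which conjugates $\zeta$ to $\zeta^{-1}=-\zeta$. This involution is not $-1$, so it has a non-zero fixed vector. This contradicts \eqref{fusion}.
\end{proof}

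For the converse we use Sullivan's unstable Adams operations \cite[Chapter 5]{Sul}. Say that a map from $\HH P^n$ or $BSp_1$ to $BSp_1$ has \emph{degree} $A$ if it pulls $y$ back to $Ay$, and similarly after completion. Sullivan constructed self-maps of $BSp_1$ of every odd square degree, and self-maps of $(BSp_1)^\wedge_p$ of degree $a^2$ for every unit $a$ of the $p$-adic integers $\Zp$. By composing them we see that, for odd $p$, every square in $\Zp$ is a degree. The prime-by-prime method below is standard in the study of self-maps of $\HH P^n$; compare \cite{McG}.

\begin{prop}
If $d\equiv0$ or $\pm1\pmod8$, then $dy^m$ is the Euler class of an oriented vector bundle over $\HH P^n$, for all $m,n\geq1$.
\end{prop}

\begin{proof}
Suppose that there are maps $\HH P^n\to BSp_1$ of degrees $A$ and $B$ with $A-B=\pm d$. They classify quaternionic line bundles $L_A$ and $L_B$, and the real rank $4$ bundle $\operatorname{Hom}_\HH(L_B,L_A)$ has Euler class $\pm(A-B)y$. Adding $m-1$ copies of the tautological bundle and choosing the orientation gives Euler class $dy^m$. It remains to find $A$ and $B$.

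If $d=8t$, take $A=(2t+1)^2$ and $B=(2t-1)^2$. Otherwise we may assume that $d\equiv1\pmod8$. The rationalisation of $BSp_1$ is $K(\Q,4)$. So, by the arithmetic square, an integer is the degree of a map $\HH P^n\to BSp_1$ as soon as it is the degree of a map $\HH P^n\to(BSp_1)^\wedge_p$ for every $p$. The obstructions to the latter lie in the $p$-parts of the finite groups $\pi_{4i-1}(BSp_1)$ with $2\le i\le n$. Thus only finitely many primes need attention.

Consider first $p=2$. The $k$-invariants of $BSp_1$ have finite coefficients. Any class of positive degree on $K(\Z,4)$ with finite coefficients is killed by the self-map given by multiplication by a suitable positive integer \cite[Chapitre II]{Thom}. By induction up the Postnikov tower, there is an $L>0$ all of whose multiples are degrees of maps $\HH P^n\to BSp_1$. Write $L=2^eL'$ with $L'$ odd. If $2^{e+3}$ divides $B$, then $BL'^2$ is a degree, and composing with Sullivan's map of degree $L'^{-2}$ realises $B$ at the prime $2$. Also $A=B+d\equiv1\pmod8$ is the square of a $2$-adic unit, so it too is realised at $2$.

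For each relevant odd prime $p$, choose a unit $c\in\Zp$ with $c^2\ne\pm d$. Then $a=(c+d/c)/2$ and $b=(c-d/c)/2$ are non-zero, and $a^2-b^2=d$. The non-zero squares are open in $\Zp$. So the Chinese remainder theorem gives an integer $B$, divisible by $2^{e+3}$, such that $B$ and $A=B+d$ are squares in $\Zp$ for all these primes. Both $A$ and $B$ are now realised at every prime.
\end{proof}

This completes the proof of Theorem \ref{C}.

\section{Proof of Theorem E}\label{S:E}

Let $p$ be an odd prime. We call $N$ \emph{$p$-integral} if the Chern character defines an isomorphism $K^*(N)\otimes\Z_{(p)}\cong H^*(N;\Z_{(p)})$ of free $\Z_{(p)}$-modules. Spheres have this property for every $p$. By the K\"unneth theorem it passes to products, so tori have it. Any given $N$ has it for all but finitely many $p$, since the Chern character is a rational isomorphism between finitely generated groups.

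For $p$-integral $N$ we make the identification
\[
K:=K^0(N)\otimes\Z_{(p)}=H^{\mathrm{even}}(N;\Z_{(p)}),
\]
under which the Adams operation $\psi^p$ is multiplication by $p^i$ on $H^{2i}$. Let $J\subset K$ be the ideal of elements whose components have degree at least $4$. Then $\psi^pJ\subset p^2J$. Recall the natural operation $\theta$ on $K^0$, an integral polynomial in the exterior powers, which satisfies $p\,\theta(a)=\psi^pa-a^p$. For $a\in J$ we obtain
\begin{equation}\label{theta}
a^p\in pJ,\qquad \theta(a)\equiv-a^p/p\pmod{pJ}.
\end{equation}

We also need the Sullivan orientation. An oriented topological microbundle has a Thom class in $K$-theory with $2$ inverted, whose Chern character is the ordinary Thom class plus terms of higher degree; see \cite[Chapter 6]{Sul}, \cite[Chapter 5]{MM}, and \cite{KS} for the passage from PL to topological bundles. For smooth submanifolds only the classical case of vector bundles is used.

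\begin{thm}\label{power}
Let $N$ be $p$-integral and let $k\ge4$ be even. If $x\in H^k(N)$ is topologically embedded, then $x^{3p-1}\in p^3H^*(N;\Z_{(p)})$.
\end{thm}

\begin{proof}
Let $M\subset N$ represent $x$, and apply Lemma \ref{key} in $p$-local $K$-theory. The class $u\in J$ is $x$ plus terms of higher degree. The open manifold $N\setminus M$ has finitely generated homology, so its $K$-theory commutes with localisation. After multiplying the Thom class by an integer prime to $p$, we may therefore assume that $u$ lies in $K^0(N)$ and restricts to zero in $K^0(N\setminus M)$.

By naturality $v=\theta(u)$ also restricts to zero. So Lemma \ref{key} gives $v^2=uw$ for some $w\in K$. By \eqref{theta} we have $u^p\equiv-pv\pmod{p^2K}$. Hence
\[
u^{3p-1}=u^{p-1}(u^p)^2\equiv p^2u^{p-1}v^2=p^2u^pw\equiv0\pmod{p^3K}.
\]
The component of $u^{3p-1}$ in degree $(3p-1)k$ is a unit multiple of $x^{3p-1}$.
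\end{proof}

The exponent of $p$ in $(3p-1)!$ is $2$. So the conclusion of the theorem says that $x^{3p-1}/(3p-1)!$ vanishes mod $p$.

For part (b) we use the inverse theorem for multilinear forms, in the version of Janzer \cite{Jan} and Mili\'cevi\'c \cite{Mil}. Put $\omega=e^{2\pi i/p}$, and write $\mathbb E$ for an average. If a $k$-linear form $x$ on $\F_p^n$ satisfies $\mathbb E\,\omega^{x(v_1,\dots,v_k)}\ge\varepsilon>0$, then it is a sum of at most $C(k,p,\varepsilon)$ products of two multilinear forms in complementary non-empty sets of the variables. The way we apply it follows the universality argument of Kazhdan and Ziegler \cite{KZ}.

\begin{proof}[Proof of Theorem \ref{E}]
(a) Since $k$ is even, $\sigma_r^r/r!$ generates the top cohomology of $T^{rk}$. Apply Theorem \ref{power} with $p=3$ and $r=8$.

(b) Put $r=3p-1$ and $\ell=rk$, and regard a topologically embedded class $x$ as an alternating $k$-linear form on $\Z^n$. The coefficients of $x^r/r!$ are integral polynomials in those of $x$. So its reduction mod $p$ depends only on that of $x$, and is natural for linear maps over $\F_p$. This reduction is zero by Theorem \ref{power}. Hence no linear map $\F_p^\ell\to\F_p^n$ pulls $x$ back to $\sigma_r$.

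Let $A$ range over the $D=\binom{\ell}{k}$ subsets of $\{1,\dots,\ell\}$ of size $k$. For $v=(v_1,\dots,v_\ell)\in(\F_p^n)^\ell$, let $v_A$ be the subsequence indexed by $A$, and let $s_A$ be the corresponding coefficient of $\sigma_r$. We have shown that the equations $x(v_A)=s_A$ have no common solution. By orthogonality of characters,
\[
\sum_{\lambda\in\F_p^D}\mathbb E_v\,\omega^{\sum_A\lambda_A(x(v_A)-s_A)}=0.
\]
The term with $\lambda=0$ equals $1$. So for some $\lambda\ne0$ we have
\[
\big|\mathbb E_v\,\omega^{\sum_A\lambda_Ax(v_A)}\big|\ge p^{-D}.
\]
Choose $A$ with $\lambda_A\ne0$, and fix the vectors $v_i$ with $i\notin A$ so that this inequality persists for the average over the other $k$ vectors. Every term of the exponent except $\lambda_Ax(v_A)$ is now independent of at least one of these $k$ vectors. Applying the Cauchy--Schwarz inequality once in each of them removes those terms and gives
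\[
\mathbb E\,\omega^{\lambda_Ax(v_1,\dots,v_k)}\ge p^{-2^kD}.
\]
The bound depends only on $k$ and $p$. So $x$ is a sum of at most $C(k,p)$ products of multilinear forms mod $p$. As $p>k$, antisymmetrising turns these into exterior products, which proves (b).

There are at most $k\,p^{2n^{k-1}}$ such exterior products, while $H^k(T^n;\F_p)$ has $p^{\binom nk}$ elements. This gives the final assertion.
\end{proof}

The contrast with odd codimension is as follows.

\begin{prop}\label{odd}
There is an integer $d>0$ such that $dx$ is embedded for all $n$ and all $x\in H^k(T^n)$ if and only if $k$ is odd or $k=2$. For odd $k$ one may take $d=2$, and for $k=1,2,3,7$ one may take $d=1$.
\end{prop}

\begin{proof}
If $k\ge4$ is even, choose a prime $p\nmid2d$. Then $d\sigma_{3p-1}$ is not embedded, by Theorem \ref{power}. The case $k=2$ is due to Thom.

Let $k$ be odd. The map $S^k\times S^k\to S^k$ given by $(a,b)\mapsto b-2\langle a,b\rangle a$ has bidegree $(\pm2,-1)$, so there is a map $\mu$ of bidegree $(2,1)$. Any $x\in H^k(T^n)$ is a sum of classes pulled back from the generator of $H^k(S^k)$ by maps $g_1,\dots,g_q\colon T^n\to S^k$. The map $\mu(g_1,\mu(g_2,\dots,\mu(g_q,*)\dots))$ pulls the generator back to $2x$. After smoothing, the preimage of a regular value represents $2x$. For $k=1,3,7$ we may use a map of bidegree $(1,1)$ instead.
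\end{proof}

\section{Representing immersions and their multiple points}\label{S:F}

Crowley and Grant \cite{CG} detect their examples by the double points of a representing immersion. We now obtain a lower bound on the multiplicity of self-intersection, by applying Lemma \ref{key} to one multiple-point stratum at a time. We keep the notation of Section \ref{S:E}.

\begin{thm}\label{mult}
Let $N$ be $p$-integral and let $k\ge4$ be even. Suppose that $x\in H^k(N)$ is represented by an immersion under which no point has more than $s$ preimages. Put $L=(p+1)^s$ and $r=1+p+\dots+p^{L-1}$. Then $x^r/r!\in pH^*(N;\Z_{(p)})$.
\end{thm}

\begin{proof}
Let $f\colon M\to N$ be the immersion. Since $M$ is compact, the bound on preimages is an open condition on immersions, so we may assume that $f$ is self-transverse. Let $V_j\subset N$ be the closed set of points with at least $j$ preimages. Thus $V_1=f(M)$ and $V_{s+1}=\emptyset$.

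The unordered $j$-tuples of distinct points of $M$ with a common image form a closed manifold, which is immersed in $N$ with image $V_j$. Call this immersion $f_j$. The fibre of its normal bundle is a sum of $j$ fibres of the normal bundle of $f$. Because $k$ is even, the orientation of this sum does not depend on the order of the summands. So the Gysin map in $p$-local $K$-theory gives a class $u_j=(f_j)_!(1)\in K$. Its components have degree at least $jk$, and hence $u_j^p\in pK$ by \eqref{theta}.

Over the open set $N\setminus V_{j+1}$, the map $f_j$ is a proper embedding with image $V_j\setminus V_{j+1}$. The restriction of $u_j$ to this open set is therefore the image of a Thom class of that submanifold.

Let $h$ be $K$-theory with mod $p$ coefficients. As $p$ is odd, it has a commutative and associative product for which reduction is multiplicative \cite{AT}. The ring $K/pK$ injects into $h^0(N)$. Put
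\[
I_j=\ker\big(h^0(N)\to h^0(N\setminus V_j)\big).
\]
Apply Lemma \ref{key} repeatedly to the submanifold $V_j\setminus V_{j+1}$ of $N\setminus V_{j+1}$. It shows that a product of $p+1$ elements of $I_j$ restricts on $N\setminus V_{j+1}$ to a multiple of $u_j^p$, which is zero in $h$. So $I_j^{p+1}\subset I_{j+1}$. Since $I_{s+1}=0$, we conclude that $I_1^L=0$.

The class $u_1$ is $x$ plus terms of higher degree, and it vanishes on $N\setminus V_1$. As in the proof of Theorem \ref{power}, some multiple $u$ of $u_1$ by an integer prime to $p$ lies in $K^0(N)$ and restricts to zero in $K^0(N\setminus V_1)$. All the iterates $\theta^i(u)$ then reduce to elements of $I_1$, and so
\begin{equation}\label{product}
u\cdot\theta(u)\cdots\theta^{L-1}(u)\in pK.
\end{equation}
If $a,b\in J$ are congruent mod $pJ$, then so are $a^p/p$ and $b^p/p$. Induction using \eqref{theta} therefore gives
\[
\theta^i(u)\equiv\pm u^{p^i}/p^{e_i}\pmod{pJ},\qquad e_i=\frac{p^i-1}{p-1}.
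\]
By Legendre's formula the exponent of $p$ in $r!$ is $e_0+\dots+e_{L-1}$. So \eqref{product} says that $u^r/r!\in pK$. Taking the component of degree $rk$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{F}]
Since $x$ has infinite order, there is an odd prime $p$ such that $N$ is $p$-integral and $x$ is non-zero mod $p$. Every power $N^q$ is then $p$-integral. For $q\ge r$, the K\"unneth component of $x_q^r/r!$ in $H^k(N)^{\otimes r}\otimes H^0(N)^{\otimes(q-r)}$ is
\[
x\otimes\dots\otimes x\otimes1\otimes\dots\otimes1,
\]
which is non-zero mod $p$. Taking $r=3p-1$, Theorem \ref{power} shows that $x_q$ is not topologically embedded for $q\geq3p-1$. Taking $r$ as in Theorem \ref{mult} gives the assertion about immersions.
\end{proof}

\begin{rem}
A sum of $s$ embedded classes is represented by an immersion under which no point has more than $s$ preimages. Fix an even $k\ge4$. The embedded classes generate $H^k(T^n)$, but Theorem \ref{F} with $N=T^k$ shows that the number of summands needed is unbounded as $n$ grows.
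\end{rem}

\end{document}
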